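\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{numlemma}{Numerical Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[The Graf--Luschgy conjecture without a computer]
{A computer-free proof that BCC is the optimal 3D lattice quantizer
for all $p\geq1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C17, 11H31, 94A29}
\keywords{Lattice quantization, Voronoi moments, body-centered cubic
lattice, moment lemma}

\begin{document}
\begin{abstract}
Luo recently showed, with computer assistance, that the body-centered
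cubic lattice is the only three-dimensional lattice of given covolume
whose Voronoi cell has least $p$th moment, for each $1\le p<\infty$.
We give a proof that can be checked by hand. It rests on the
Barnes--Sloane formula for the second moment and on Fejes T\'oth's
moment lemma, applied to the facets of the cell.
\end{abstract}
\maketitle

\section{Introduction}
The Voronoi cell of a full-rank lattice $L\subset\R^3$ and its
normalized $p$th moment are
\[
 V=\{z\in\R^3:\ |z|\le|z-w|\text{ for all }w\in L\},\qquad
 E_p(L)=|V|^{-1-p/3}\int_V|z|^p\,dz .
\]
Similar lattices have the same $E_p$. The body-centered cubic (BCC)
lattice of covolume one is
$L_{\rm B}=2^{1/3}\bigl(\Z^3\cup(\Z^3+(\frac12,\frac12,\frac12))\bigr)$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and let $L\subset\R^3$ be a lattice of covolume
one. Then $E_p(L)\ge E_p(L_{\rm B})$, with equality if and only if
$L=OL_{\rm B}$ for some $O\in O(3)$.
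\end{theorem}

The case $p=2$ is due to Barnes and Sloane~\cite{BS}, and the covering
problem $p=\infty$ was solved by Bambah~\cite{Bambah}. The general
statement was conjectured in~\cite[Conjecture~8.17]{GL}. Bourne,
Cagnetti and Roper~\cite{BCR} obtained local minimality for all $p$
and global minimality for $p$ close to $2$. The first complete proof
is Luo's~\cite{Luo}. It bounds the moment from below by polynomials of
degree up to $22$ in six variables, and certifies the signs of several
million coefficients by interval arithmetic.

The proof below uses nothing from~\cite{Luo} and needs no machine
verification. Its numerical content is a few dozen values of
elementary functions, for which a pocket calculator is enough. It also
gives two further results at covolume four. BCC minimizes
$\int_V\varphi(|z|^2)\,dz$ for every convex nondecreasing $\varphi$
(Proposition~\ref{prop:large}), and it maximizes the volume of
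$V\cap\{|z|^2\le s\}$ for every $s\ge9/8$
(Proposition~\ref{prop:outer}).

We quote three classical results: the description of $V$ by Selling
parameters~\cite{BS,CS}, the formula for the second
moment~\cite{BS}, and the moment lemma~\cite{FT}. Several of the
methods are also borrowed. Moments are written as integrals of the
uncovered volume in~\cite{Tor,Ord}, and this volume is computed from
spherical caps for a one-parameter family of lattices in~\cite{IKU}.
Comparing the pyramid over each facet with a regular pyramid goes back
to Fejes T\'oth~\cite{FT}; see Liu~\cite{Liu} for a recent use of facet
pyramids in lattice quantization. The arguments that count sign
changes are of the kind found in~\cite{KN}.

\paragraph{Outline of the proof.}
Section~\ref{sec:geometry} fixes the notation. At covolume four, the
edges of the BCC cell lie in the shell $9/8\le|z|^2\le5/4$.
\begin{enumerate}
\item \emph{The second moment.} Section~\ref{sec:second} turns the
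Barnes--Sloane formula into lower bounds for the excess of the second
moment over its BCC value.
\item \emph{The outer shell.} Section~\ref{sec:outer} treats costs
that vanish for $|z|^2\le9/8$. The moment lemma leaves only the seven
distances from the origin to the facets as variables.
\item \emph{Exponents $p\ge2$.} Section~\ref{sec:large} shows that BCC
minimizes $\int_V(|z|^2-s)_+\,dz$ for every $s$. At a worst value of
$s$, the ball $|z|^2\le s$ covers equal volumes of the two cells. This
contradicts (2) if $s\ge0.95$ and (1) if $s\le0.95$.
\item \emph{Exponents $1\le p<2$.} Section~\ref{sec:small} subtracts a
multiple of the second moment. By (2) the outer part of the remainder
has the right sign, and (1) absorbs the inner part.
\end{enumerate}
Section~\ref{sec:numerics} collects the remaining elementary estimates.

\section{Selling coordinates and the Voronoi facets}\label{sec:geometry}

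From now on $L$ has covolume $4$. For any quantity attached to a
lattice, $\Delta$ denotes its value for $L$ minus its value for the
BCC lattice of covolume $4$.

We use the following facts from~\cite{BS,CS}. There are
$t_0,\dots,t_3\in L$ with sum zero, any three of which form a basis,
such that $\rho_{ij}=-t_i\cdot t_j\ge0$ for $i\ne j$. Define $g_{ij}$
by $g_{ij}\cdot t_k=\delta_{ik}-\delta_{jk}$. Then
\begin{equation}\label{eq:zone}
 |z|^2=\sum_{i<j}\rho_{ij}(g_{ij}\cdot z)^2,\qquad
 V=\sum_{i<j}\,[-\tfrac12,\tfrac12]\,\rho_{ij}g_{ij}.
\end{equation}
Put $u_j=t_0+t_j$ for $j=1,2,3$. The cell is cut out by the inequalities
$2z\cdot w\le|w|^2$ with $w=\pm t_i,\pm u_j$. The facet belonging to
$w$ is symmetric about $w/2$. It is a hexagon for $w=\pm t_i$ and a
parallelogram for $w=\pm u_j$. For every $j$, each hexagon shares an
edge with the facet of $u_j$ or of $-u_j$. Each edge is equidistant
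from the vertices of a non-obtuse \emph{Delaunay triangle}, which has
a vertex at $0$ and sides $\pm t_i,\pm t_k,\pm(t_i+t_k)$. Edges and
facets are allowed to degenerate when some $\rho_{ij}$ vanish.

The \emph{levels} of $L$ are the seven squared distances
\[
 H_i=|t_i|^2/4\quad(0\le i\le3),\qquad a_j=|u_j|^2/4\quad(1\le j\le3),
\]
labelled so that $a_1\le a_2\le a_3$. We write $\sum_H$ for a sum over
all seven. For BCC, the facets are regular hexagons $F_6$ of level
$3/4$ and area $3\sqrt3/4$, and squares $F_4$ of level $1$ and area
$1/2$. Along each half-edge of the BCC cell,
\[
 |z|^2=q_v:=(9+v^2)/8,\qquad 0\le v\le1 .
\]

For $\{j,k,l\}=\{1,2,3\}$ write $\rho_{0j}=x_j+d_j$ and
$\rho_{kl}=x_j-d_j$, so that $|d_j|\le x_j$. Set
\begin{gather*}
 \sigma=3+\tau=\sum x_j,\qquad e=\sum_{j<k}x_jx_k,\qquad
 P=a_1a_2a_3,\qquad \bar a=\tfrac12(a_1+a_2),\\
 T=\sum d_j^2,\qquad U=d_1d_2d_3,\qquad W=\sum_{j<k}d_j^2d_k^2,\qquad
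 y_i=H_i-\tfrac34 .
\end{gather*}
Then $2a_j=\sigma-x_j$, and $4H_i=\sigma\pm d_1\pm d_2\pm d_3$ with an
even number of minus signs. Hence $\sum a_j=\sum H_i=\sigma$ and
\begin{equation}\label{eq:ysums}
 \sum y_i=\tau,\qquad 4\sum y_i^2=\tau^2+T,\qquad
 16\sum y_i^3=\tau^3+3\tau T+6U .
\end{equation}
The $u_j$ span a sublattice of index two. So the Gram matrix of the
$u_j/2$, whose entries are the $a_j$ and $d_j/2$, has determinant one:
\begin{equation}\label{eq:det}
 4(P-1)=\sum a_jd_j^2-U .
\end{equation}

\begin{lemma}[Bounds for the levels]\label{lem:levels}
\leavevmode
\begin{enumerate}
\item[(a)] $P\ge1$ and $\tau\ge0$, and $\tau=0$ only for BCC.
\item[(b)] $\bar a\ge2^{-1/3}$, $a_3\ge\bar a^{-2}$ and
$\sigma\ge a_1+2a_1^{-1/2}$.
\item[(c)] Any three of the $H_i$ have mean at least $4^{-1/3}$.
\item[(d)] $\sigma\ge\frac43H_i+\sqrt{3/H_i}$ and
$y_i\le\frac32\tau+0.18$.
\item[(e)] $|z|^2\le\sigma/2$ on $V$.
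\end{enumerate}
\end{lemma}

\begin{proof}
Hadamard's inequality and the inequality of the means give (c) and
$(\sigma/3)^3\ge P\ge1$. If $\tau=0$, the $u_j$ are orthogonal of
length $2$, and $L$ is BCC because $2t_0=u_1+u_2+u_3$. Part (b) follows
from $P\ge1$ and $2\bar a-a_3=x_3\ge0$.

The projections of $t_1,t_2,t_3$ onto $t_0^\perp$ form a triangle of
area $H_0^{-1/2}$. By Cauchy--Schwarz its squared sides sum to at most
$4\sigma-\frac{16}3H_0$. By Weitzenb\"ock's inequality they sum to at
least $4\sqrt3$ times the area. This is the first claim in (d), and the
second follows from
$\frac23H+\sqrt{3/H}\ge3\cdot2^{-1/3}>2.38$. Finally,
\eqref{eq:zone} gives
$|z|^2\le\frac12\sum\rho_{ij}|g_{ij}\cdot z|\le\frac12\sqrt{2\sigma}\,|z|$
on $V$.
\end{proof}

\emph{We assume $\tau>0$ for the rest of the paper.} The theorem then
says that $\Delta\int_V|z|^p\,dz>0$. Let $B_s=\{|z|^2<s\}$ and
\[
 G=24\,\Delta\!\int_V|z|^2dz,\qquad
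 \Omega(s)=\Delta|V\setminus B_s|,\qquad
 D(s)=\int_s^\infty\Omega=\Delta\!\int_V(|z|^2-s)_+\,dz .
\]
With $h_F$ the distance from $0$ to the plane of the facet $F$, put
\[
 I(\psi)=\sum_Fh_F\int_F\psi(|z|^2),\qquad
 \psi_s(q)=\bigl(1-(s/q)^{3/2}\bigr)_+ .
\]
Integration along rays gives
\begin{equation}\label{eq:rays}
 I(1)=12,\qquad \Delta I(\psi_s)=3\,\Omega(s).
\end{equation}
If $\vartheta\ge0$ vanishes on $[9/8,\infty)$, replacing each facet by
its whole plane gives
\begin{equation}\label{eq:disc}
 \Delta I(\vartheta)\le2\pi\,\Delta\sum\nolimits_H\sqrt H\int_H^\infty\vartheta ,
\end{equation}
since for BCC this replacement changes nothing.

A plane of level $H$ cuts a cap from $B_s$. Its volume, and the
integral of $s-|z|^2$ over it, are
\[
 c_1(H)=\frac\pi2\int_H^\infty\frac{(s-u)_+}{\sqrt u}\,du,\qquad
 c_2(H)=\frac\pi4\int_H^\infty\frac{(s-u)_+^2}{\sqrt u}\,du .
\]
The function $c_1$ is convex and nonincreasing.

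\begin{lemma}[Small balls]\label{lem:caps}
Let $0<s\le0.95$. Then either $\Omega(s)>0$, or
\[
 \Omega(s)=2\Delta\sum\nolimits_Hc_1(H)\quad\text{and}\quad
 24D(s)=G-48\,\Delta\sum\nolimits_Hc_2(H).
\]
\end{lemma}

\begin{proof}
The two cells have equal volume, so $\Omega(s)=\Delta|B_s\setminus V|$.
If no edge of $V$ meets $B_s$, then $B_s\setminus V$ is the disjoint
union of the caps, as it is for BCC. This gives both formulas.

Otherwise some Delaunay triangle has circumradius less than $\sqrt s$.
Its sides define six half-spaces, which enclose $V$ in a prism over a
hexagon inscribed in a circle of that radius. Dilate the prism until
the radius is $\sqrt s$. It then cuts six disjoint caps from $B_s$.
Their mean level is at most $3s/4$, because the squared sides of a
triangle sum to at most nine times its squared circumradius. Hence
$|B_s\setminus V|\ge6c_1(3s/4)>0.077|B_s|$. The BCC value is
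$8c_1(3/4)<0.072|B_s|$, the ratio being largest at $s=0.95$.
\end{proof}

\section{Comparison for the second moment}\label{sec:second}

The three bounds for $G$ in this section come from adding a multiple
of the constraint~\eqref{eq:det} to the Barnes--Sloane formula.

\begin{proposition}\label{prop:second}
\leavevmode
\begin{enumerate}
\item[(a)] $G\ge16\sigma-57$ and $G\ge22\sigma-57-\sigma^4/8$.
\item[(b)] $G\ge1.8\tau$ for $\tau\le0.06$, and $G\ge0.35\tau+0.055$
for $0.04\le\tau\le0.25$.
\item[(c)] If $\tau\le0.225$ and $\varepsilon=(\frac34-a_1)_+$, then
\[
 G\ge7\varepsilon^2+\sum_{i=0}^3\Pi(y_i),\qquad
 \Pi(y)=y^2\bigl(5+6\tau+4\sigma\tau-\tfrac{16}3\sigma y\bigr).
\]
\end{enumerate}
\end{proposition}

The second bound in (a) is concave in $\sigma$. At
$\sigma=32^{1/3},\ 3.225,\ 3.25,\ 3.75$ it exceeds
$0.146,\ 0.428,\ 0.554,\ 0.78$, respectively. So the proposition implies
\begin{equation}\label{eq:far}
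 G>0\quad\text{always},\qquad G>0.428\quad\text{for }\tau\ge0.225 .
\end{equation}

\begin{proof}
At covolume $4$, the formula of~\cite{BS} (see also~\cite{CS2}) reads
$24\int_V|z|^2=16\sigma+S_2+\frac12S_3$. Here $S_2$ is the sum of the
three products $\rho_{ij}\rho_{jk}\rho_{kl}\rho_{li}$, and $S_3$ is the
sum of the four products
$\rho_{ij}\rho_{ik}\rho_{il}(\rho_{jk}+\rho_{jl}+\rho_{kl})$, where
$\{i,j,k,l\}=\{0,1,2,3\}$. The BCC value is $57$, so
$G\ge16\sigma-57$. In our coordinates
\[
 S_2=\sum_{j<k}(x_j^2-d_j^2)(x_k^2-d_k^2),\qquad
 S_3=4\sum_j(x_j^2-d_j^2)x_kx_l ,
\]
whence $S_2+\frac12S_3=e^2-4\sum a_j^2d_j^2+W$. By~\eqref{eq:det}, for
every $M$,
\begin{equation}\label{eq:master}
 G=16\sigma-57+e^2-4M(P-1)+\sum a_j(M-4a_j)d_j^2+W-MU .
\end{equation}
Expanding $\sum(d_kd_l-Md_j/6)^2\ge0$ gives
\begin{equation}\label{eq:amgm}
 W-MU\ge-M^2T/36 .
\end{equation}

\emph{Proof of} (a). Take $M=3\sigma/2$ and apply~\eqref{eq:amgm}. The
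coefficient of $d_j^2$ becomes $-k(x_j)$, where
$k(x)=x^2-\frac54\sigma x+\frac5{16}\sigma^2$. Since $d_j^2\le x_j^2$ and
\[
 \tfrac\sigma4(\tfrac\sigma2-x)^2-xk(x)=\tfrac1{16}(\sigma-x)(\sigma-4x)^2,
\]
we have
$\sum k(x_j)d_j^2\le\frac\sigma4\sum x_j(\frac\sigma2-x_j)^2
=\frac1{16}\sigma^4+\frac12\sigma^2e-6\sigma P$. Therefore
\[
 G\ge22\sigma-57-\sigma^4/8+(e-\sigma^2/4)^2 .
\]

\emph{Reduction to $a_1=a_2$.} Let $\tau\le0.225$. Then $a_1\ge9/16$ by
Lemma~\ref{lem:levels}(b), so $\varepsilon\le3/16$. Take $M=2\sigma$.
The coefficient of $d_j^2$ in~\eqref{eq:master} is now $x_j(\sigma-x_j)$.
For $0\le\kappa\le\sigma/2$ we have
\[
 x_j(\sigma-x_j)d_j^2\ge\kappa d_j^2-r(x_j),\qquad
 r(x)=x^2\bigl(\kappa-x(\sigma-x)\bigr)_+ .
\]
With $g=a_2-a_1$ one has $e=a_3(2\sigma-3a_3)-g^2$ and
$4P=a_3((\sigma-a_3)^2-g^2)$. Substitution shows that the terms
of~\eqref{eq:master} without $d$ equal $B(x_3)+R$, where
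\begin{gather*}
 B(x)=24\sigma-57-\tfrac3{16}\sigma^4
      +\tfrac1{16}x^2(2\sigma^2-8\sigma x+9x^2),\\
 R=g^2\bigl(2a_3(3a_3-\sigma)+g^2\bigr).
\end{gather*}
We claim that $R\ge7\varepsilon^2+r(x_1)+r(x_2)$. Here $r(x_1)=0$,
because $\sigma/3\le x_1\le\sigma-9/8$. On $[0,\sigma/2]$ the function
$r$ vanishes for $x\ge2/3$, so
$r(x_2)\le\max_{x\ge0}x^2(\frac\sigma2-(\sigma-\frac23)x)<0.1$. Note
also that $3a_3-\sigma\ge g\ge2\varepsilon$.

If $g\ge1/2$, then $a_3\ge7/6$ and $R>0.35>7\varepsilon^2+0.1$. Let
$g<1/2$. Then $x_2\ge(\sigma-2g)/3\ge2/3$, so $r(x_2)=0$, and we may
assume $\varepsilon>0$. If $3a_3-\sigma\ge3/4$, then
$R\ge\frac{15}8g^2\ge7\varepsilon^2$. If not, then $a_1+a_2\ge7/4$, so
$g\ge\frac14+2\varepsilon$ and
$R\ge2g^3\ge\frac34\varepsilon+6\varepsilon^2\ge7\varepsilon^2$.
This proves the claim, and so
\begin{equation}\label{eq:near}
 G\ge B(x_3)-r(x_3)+7\varepsilon^2+\kappa T+W-2\sigma U .
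\end{equation}

Both $B(x)$, whose derivative is $x(\sigma-3x)^2/4$, and the upper
bound $(\sigma-x)(\sigma+x)^2/32$ for $P$ increase with
$x=x_3\in[0,\sigma/3]$. Suppose $\sigma^3\le32$. As $P\ge1$, the
numbers $x_3$ and $B(x_3)$ are at least their values at the point
$(a_1,a_2,a_3)=(a,a,a^{-2})$, $2^{-1/3}\le a\le1$, with the same
$\sigma$. At that point
\[
 \tau=2a+a^{-2}-3,\qquad x_3=2a-a^{-2},\qquad
 B(x_3)=\Gamma:=16\tau-9+(4a^{-1}-a^{-4})^2 .
\]
Differentiation gives $d\Gamma/d\tau=4(2-a^{-3})^2$. So $\Gamma$ is
concave and increasing in $\tau$, while $x_3$ is decreasing. Truncated
to four decimals, the values are
\[
\begin{array}{c|cccc}
 a&1&0.9&0.87&2^{-1/3}\\\hline
 \tau&0&0.0345&0.0611&0.1748\\
 x_3&1&0.5654&0.4188&0\\
 \Gamma&0&0.0811&0.1138&0.1464
\end{array}
\]

\emph{Proof of} (b). For $\sigma^3\ge32$, part (a) gives $G>0.146$,
which suffices. Otherwise take $\kappa=\sigma^2/9$, so that
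$G\ge\Gamma-r(x_3)$ by~\eqref{eq:near} and~\eqref{eq:amgm}. The term
$r(x_3)$ vanishes if $x_3\ge0.13\sigma$, and so never exceeds
$\sigma^4\max_{\zeta\ge0}\zeta^2(\frac19-0.87\zeta)<0.028$. For
$a\ge0.87$ we get $G\ge\Gamma\ge1.8\tau$, and this is at least
$0.35\tau+0.055$ when $\tau\ge0.04$. For $a\le0.87$, the inequality
$\Gamma-0.028\ge0.35\tau+0.055$ holds at both ends of the range, and so
throughout by concavity.

\emph{Proof of} (c). Take $\kappa=\frac54+\frac32\tau$.
By~\eqref{eq:ysums},
\[
 \sum\Pi(y_i)=\kappa T-2\sigma U+Q,\qquad
 Q=\kappa\tau^2+\tfrac23\sigma\tau^3 .
\]
By~\eqref{eq:near} it is enough to prove $B(x_3)-r(x_3)\ge Q$.

Let $\tau\le0.07$. Then $Q<0.008$ and $\kappa\le1.355$. So $r(x_3)$
vanishes if $x_3\ge0.565$, and is at most
$\max_{x\ge0}x^2(1.355-2.43x)<0.063$. For $a\ge0.9$ we have $r(x_3)=0$
and $\Gamma\ge1.8\tau\ge Q$. For $a\le0.9$ we have $\Gamma-r(x_3)>0.018$.

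Let $0.07\le\tau\le0.225$. Where $r=0$ we have $B-r\ge B(0)$.
Elsewhere on $[0,\sigma/3]$,
\[
 B(x)-r(x)-B(0)
 =x^2\bigl(\tfrac18\sigma^2-\kappa+\tfrac12\sigma x-\tfrac7{16}x^2\bigr)
 \ge x^2(x-0.29)>-0.004 .
\]
The function $B(0)-Q$ is concave in $\tau$, and it exceeds $0.012$ at
$\tau=0.07$ and at $\tau=0.225$.
\end{proof}

\section{Comparison in the outer shell}\label{sec:outer}

We now compare costs that vanish for $|z|^2\le9/8$. Call a continuous
function $\psi$ \emph{admissible} if
\begin{itemize}
\item $\psi=0$ on $(0,9/8]$;
\item on $[9/8,5/4]$, $\psi$ is a nonnegative convex function of
$\psi_{9/8}$;
\item $\psi\ge\psi(5/4)>0$ on $[5/4,\sigma/2]$.
\end{itemize}
The second condition says that $q^{5/2}\psi'(q)$ is nonnegative and
nondecreasing on $[9/8,5/4]$. In particular $\psi_s$ is admissible for
$9/8\le s<5/4$. Put $\lambda(\psi)=\int_0^1\psi(q_v)\,dv$.

\begin{proposition}\label{prop:outer}
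If $\psi$ is admissible, then $\Delta I(\psi)>0$. If all $H_i\le5/4$,
then $\Delta I(\psi)\ge\lambda(\psi)(3\tau-1)$. If in addition
$a_3\le9/8$, then $\Delta I(\psi)\ge6\lambda(\psi)\tau$.
\end{proposition}

By Lemma~\ref{lem:levels}(e), making $\psi$ constant on $[5/4,\infty)$
does not increase $\Delta I(\psi)$. We do so, and scale so that
$\lambda(\psi)=1$. Put
\[
 \Psi(q)=\int_0^q\psi,\qquad \xi(q)=\int_q^{5/4}(\psi-1),\qquad
 q_*=\tfrac54-\Psi(\tfrac54).
\]
With $H^{(4)}=1$ and $H^{(6)}=3/4$, define
\[
 \beta_n=\int_0^1\frac{\psi(q_v)\,dv}{q_v-H^{(n)}},\qquad
 \gamma_n=\int_0^1\frac{\Psi(q_v)\,dv}{q_v-H^{(n)}} .
\]
Thus $\gamma_n$ is the mean of $\psi(|z|^2)$ over $F_n$. Numerical
Lemma~\ref{num:edge} gives
\begin{equation}\label{eq:box}
\begin{gathered}
 4\le\beta_4\le5.183,\qquad 0\le\gamma_4\le0.182,\qquad
 1\le q_*\le1.0642,\\
 2+\tfrac16(\beta_4-4)\le\beta_6\le2.258,\qquad
 \tfrac13\gamma_4\le\gamma_6\le0.091 .
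\end{gathered}
\end{equation}
The function $\xi$ is concave, equals $q-q_*$ for $q\le9/8$, and is
positive exactly on $(q_*,5/4)$. For a facet $F$ of level $H$, polar
coordinates about its center give
\begin{equation}\label{eq:polar}
 J(F):=\int_F\bigl(1-\psi(|z|^2)\bigr)
 =\frac12\oint_{\partial F}\bigl(\xi(|z|^2)-\xi(H)\bigr)\,d\phi .
\end{equation}
Define the nonnegative functions
\[
 j_n(H)=\begin{cases}
 1-\gamma_n-\beta_n(H-H^{(n)}),&H\le9/8,\\
 (10-8H)_+\,j_n(9/8),&H\ge9/8 .
 \end{cases}
\]

\begin{lemma}[Facet bound]\label{lem:facet}
A facet $F$ of level $H$ with at most $n\in\{4,6\}$ sides satisfies
$J(F)\le|F_n|\,j_n(H)$.
\end{lemma}

\begin{proof}
The moment lemma~\cite[Chap.~III]{FT} concerns convex polygons of given
area with at most $n$ sides. It states that the integral of a
nondecreasing function of the distance from a point is least for the
regular $n$-gon centered at that point. So we may take $F$ regular.
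Along each of its sides $|z|^2=q=H+m^2\sec^2\phi$, while along $F_n$ we
have $|z|^2=q^0=H^{(n)}+m_n^2\sec^2\phi$. By concavity,
\[
 \xi(q)\le\xi(q^0)+\bigl(1-\psi(q^0)\bigr)
 \bigl(H-H^{(n)}+(m^2-m_n^2)\sec^2\phi\bigr).
\]
The term with $\sec^2\phi$ integrates to zero because $\lambda(\psi)=1$.
Since $\frac12\oint\psi(q^0)\,d\phi=|F_n|\beta_n$, formula
\eqref{eq:polar} gives the claim for $H\le9/8$.

For $9/8<H<5/4$, dilate $F$ by $(10-8H)^{-1/2}$ and move it to level
$9/8$. This does not increase $\psi(|z|^2)$ at corresponding points,
so the previous case applies. For $H\ge5/4$ the integrand of $J$ is
negative.
\end{proof}

The next lemma improves this bound for hexagons when $a_3$ is large.
The improvement is needed near the face-centered cubic lattice.

\begin{lemma}[Hexagons]\label{lem:hex}
Let $F$ be a hexagonal facet of level $H=\frac34+y\le\frac54$. Put
$c=1-\gamma_6$ and $\ell(y)=c-(\beta_6-\frac23c)y$. Then
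\[
 \sqrt{4H/3}\;J(F)/|F_6|\le\ell(y)-0.04\cdot\one_{\{a_3\ge5/4\}} .
\]
\end{lemma}

\begin{proof}
We use $\sqrt{4H/3}\le1+\frac23y$. For $y\le3/8$,
Lemma~\ref{lem:facet} bounds the left side by
$\ell(y)-\frac23\beta_6y^2$. For $3/8\le y\le1/2$ it gives the linear
bound $1.3\,j_6(H)$, which is at most $\ell(y)-0.04$ at both ends of
the interval by~\eqref{eq:box}. This leaves the case $y\le1/5$,
$a_3\ge5/4$.

In that case $|z|^2\ge a_3$, and hence $\xi\le0$, on the edge that $F$
shares with a facet of level $a_3$ and on the opposite edge. Each of
the other four edges contributes to $\oint\xi\,d\phi$ at most
$\int_{-\pi/2}^{\pi/2}\xi_+(H+m^2\sec^2\phi)\,d\phi$, where $m$ is the
distance from the center of $F$ to the line of the edge. With
$b=H+m^2$, the derivative of this integral in $m$ is
\[
 2\int_{q_*<b+\eta^2<5/4}\bigl(1-\psi(b+\eta^2)\bigr)\,d\eta .
\]
For $q_*\le b<5/4$ this has the sign of
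$1-\int_0^1\psi(b+(\frac54-b)v^2)\,dv$, which is nonincreasing in $b$
and vanishes at $b=9/8$. For $b<q_*$ it is nonnegative by Chebyshev's
inequality. Indeed, $1-\psi(q)$ has mean zero on $(q_*,5/4)$, and both
it and the weight $(q-b)^{-1/2}$ are nonincreasing. So the contribution
of an edge is at most its value at $b=9/8$, namely
\[
 S(H)=\int_{\eta^2\le1/8}\xi(\tfrac98+\eta^2)\,\frac{m\,d\eta}{m^2+\eta^2},
 \qquad m^2=\tfrac38-y .
\]
Thus $J(F)\le\pi(q_*-H)+2S(H)$, whereas
$c|F_6|=\pi(q_*-\frac34)+3S(\frac34)$.

Put $\nu=\pi/|F_6|=2.418\ldots$ and $\mu=S(\frac34)/|F_6|$. The last
identity and~\eqref{eq:box} give $0.049\le\mu\le0.132$. Comparing the
kernels in $S$, we find that $S(H)/S(\frac34)$ is at most $1$ for
$y\le0$, and at most $(1-\frac83y)^{-1/2}\le1+2.32y$ for
$0\le y\le1/5$. So the left side of the lemma, minus $\ell(y)$, is at most
\begin{multline*}
 (1+\tfrac23y)(c-\mu-\nu y+4.64\mu y_+)-\ell(y)\\
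 =-(\nu-\beta_6)y-\tfrac23\nu y^2-\mu(1+\tfrac23y)(1-4.64y_+).
\end{multline*}
For $0\le y\le1/5$ this is at most
$-0.16y-1.6y^2-0.049(1-4.64y)<-0.04$. For $y<0$, use $\lambda(\psi)=1$
and integrate by parts:
\[
 \nu-\beta_6=-\frac83\int_0^1\frac{(1-\psi(q_v))v^2}{3+v^2}\,dv
 =\frac{32}3\int_0^1\xi(q_v)\frac{3-v^2}{(3+v^2)^2}\,dv
 \le\frac{32}3\int_0^1\frac{\xi(q_v)}{3+v^2}\,dv=4\mu .
\]
The expression is then at most
$-\mu+\frac{14}3\mu|y|-\frac23\nu y^2\le-\mu+3.38\mu^2<-0.04$.
\end{proof}

For the parallelograms put
\[
 f(a)=\tfrac13\sqrt a\,j_4(a),\qquad X=\sum f(a_j)-3f(1),\qquad
 K=1+\tfrac18(\beta_4-4)+\tfrac16\gamma_4 .
\]
The function $f$ is concave on $[0,9/8]$ and on $[9/8,5/4]$. It
increases on $[0,1/3]$ and is nonincreasing on $[1/2,\infty)$.

\begin{lemma}[Parallelograms]\label{lem:par}
One has $X\le\min\{K\tau+0.11,\,0.31\}$. If $a_3<5/4$, then
$X<\min\{K\tau,\,0.05\}$. If $a_3\le9/8$, then $X\le-\tau$.
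\end{lemma}

\begin{proof}
If $a_3\le9/8$, concavity gives $X\le f'(1)\tau\le-\tau$.

If $a_2\le9/8<a_3$, then $f(a_1)+f(a_2)\le2f(\bar a)$, and
$\bar a\ge\max\{a_3^{-1/2},2^{-1/3}\}$. The claims follow from
Numerical Lemma~\ref{num:f}(a) if $a_3<5/4$, and from
Numerical Lemma~\ref{num:f}(b) if $a_3\ge5/4$.

If $a_2>9/8$, Numerical Lemma~\ref{num:f}(c) gives
$X\le0.02+0.83\,(0.64-\max\{a_1,\frac13\})_+<0.28$. Here
$\tau\ge a_2+a_3+(a_2a_3)^{-1}-3>0.04$, which settles the case
$a_1\ge0.64$. If $a_1<0.64$, then $a_3>5/4$, and
Lemma~\ref{lem:levels}(b) gives $\tau\ge0.14+0.95(0.64-a_1)>X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Let $Y_i=\frac23\sqrt{H_i}\,J(F)$, where $F$ is the facet of $t_i$, and
let $Y=3c-\sum Y_i$. Since $I(1)=12$, Lemma~\ref{lem:facet} gives
$\Delta I(\psi)\ge3(Y-X)$. It also gives $Y_i\le1$ always, and
$Y_i\le0$ if $H_i>5/4$. For $H_i\le5/4$, Lemma~\ref{lem:hex} gives
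\[
 Y_i\le\tfrac34c-K'y_i-0.03\cdot\one_{\{a_3\ge5/4\}},\qquad
 K'=\tfrac34\beta_6-\tfrac12c\in[K,1.24].
\]
If all $H_i\le5/4$, then $Y\ge K\tau+0.12\cdot\one_{\{a_3\ge5/4\}}$,
and all three claims follow from Lemma~\ref{lem:par}. If exactly one
$H_i$ exceeds $5/4$, the other $y_i$ sum to at least $-0.361$ by
Lemma~\ref{lem:levels}(c). Then
$Y\ge0.23+0.09\cdot\one_{\{a_3\ge5/4\}}>X$. If two or more exceed
$5/4$, then $Y\ge3c-2>X$.
\end{proof}

\section{Comparison for exponents at least two}\label{sec:large}

For $p=2\alpha>2$ we have
$\Delta\int_V|z|^p=\alpha(\alpha-1)\int_0^\infty s^{\alpha-2}D(s)\,ds$.
Together with~\eqref{eq:far}, the next result therefore covers all
$p\ge2$.

\begin{proposition}\label{prop:large}
One has $D\ge0$ on $[0,\infty)$, and $D>0$ on $[9/8,5/4)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:outer} and~\eqref{eq:rays}, $\Omega>0$ on
$[9/8,5/4)$. Also $\Omega\ge0$ on $[5/4,\infty)$, where the BCC term
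vanishes. This proves the claims for $s\ge9/8$, and $D(0)=G/24>0$.
Suppose that $D$ has a negative minimum at $s\in(0,9/8)$. Then
\begin{equation}\label{eq:worst}
 D(s)<0,\qquad \Omega(s)=0 .
\end{equation}
If $s\le3/4$, then $\Omega(s)=0$ means that $B_s\subset V$, so
$D(s)=D(0)$. Hence $s>3/4$.

\emph{Case 1. $0.95\le s<9/8$.}
Let $l(q)$ be the affine function that agrees with $q^{-3/2}$ at $s$
and at $9/8$. Write
\[
 (q^{-3/2}-l(q))\one_{\{q>s\}}=\chi-\vartheta,\qquad
 \Theta(H)=\int_H^\infty\vartheta ,
\]
where $\chi$ and $\vartheta$ are the positive and negative parts. Then
$\chi$ is admissible and $\vartheta$ is supported on $[s,9/8]$. For
$q\ge s$ we have
$\int_s^\infty\psi_u(q)\,du=\frac35q-s+\frac25s^{5/2}q^{-3/2}$. So
$\chi-\vartheta$ is a positive multiple of $\int_s^\infty\psi_u\,du$
plus a multiple of $\psi_s$. By~\eqref{eq:rays} and~\eqref{eq:worst},
$\Delta I(\chi-\vartheta)<0$. Hence, by~\eqref{eq:disc},
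\begin{equation}\label{eq:rolle}
 0<\Delta I(\chi)<2\pi Z,\qquad
 Z=\sum\nolimits_H\sqrt H\,\Theta(H)-2\sqrt3\,\Theta(0)-3\Theta(1).
\end{equation}
We show that this is impossible, using Numerical Lemma~\ref{num:chord}.
The two subtracted terms total at least $5.82\,\Theta(0)$. A level
contributes at most $1.061\,\Theta(0)$ to the sum, and nothing if it
is at least $9/8$.

Suppose some $H_i\ge9/8$. If $a_3>9/8$, at most five levels
contribute. If $a_3\le9/8$, the other three hexagonal levels sum to at
most $9/4$, so the sum in $Z$ is at most $(2.6+3.19)\Theta(0)$. Either
way $Z<0$.

So all $H_i<9/8$. By concavity $\sum\sqrt{H_i}\le2\sqrt3+0.578\tau$.
If $a_3>9/8$, then
\[
 2\pi Z\le2\pi\Theta(0)(0.578\tau+2.122-2.36)\le0.0055(\tau-0.41)_+ .
\]
But Proposition~\ref{prop:outer} gives
$\Delta I(\chi)\ge0.0105(\tau-\frac13)_+$, against~\eqref{eq:rolle}.

Finally let $a_3\le9/8$. For $a=1+y\le9/8$, Numerical
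Lemma~\ref{num:chord} and $\sqrt a\le1+y/2$ give
\[
 \sqrt a\,\Theta(a)\le\Theta(1)
 +\bigl(\tfrac12\Theta(1)-\vartheta(1)\bigr)y+0.67\,\vartheta(1)y^2 .
\]
Moreover $\sum(a_j-1)^2\le\frac94\sum(a_j-1-\log a_j)\le\frac94\tau$.
Therefore
\[
 2\pi Z\le2\pi\bigl(1.078\,\Theta(0)+0.51\,\vartheta(1)\bigr)\tau
 \le6\lambda(\chi)\tau\le\Delta I(\chi),
\]
again contradicting~\eqref{eq:rolle}.

\emph{Case 2. $3/4<s\le0.95$.}
By Lemma~\ref{lem:caps} and~\eqref{eq:worst},
\[
 \Delta\sum\nolimits_Hc_1(H)=0,\qquad G<48\,\Delta\sum\nolimits_Hc_2(H).
\]
Numerical Lemma~\ref{num:caps}(a) shows that all $y_i\ge-0.2$ and that
$G<0.425$. So $\tau<0.225$ by~\eqref{eq:far}. Lemma~\ref{lem:levels}
then gives $a_1\ge9/16$, $a_2>3/4$ and $y_i\le\frac32\tau+0.18$. Put
\begin{equation}\label{eq:Phi}
 \Phi(H)=48c_2(H)-24(s-\tfrac34)c_1(H)
 =12\pi\int_H^\infty\frac{(s-u)_+(\frac34-u)}{\sqrt u}\,du .
\end{equation}
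Since $\Phi(1)=0$, parts (b) and (c) of Numerical Lemma~\ref{num:caps} give
\[
 G<\sum_{j=1}^3\Phi(a_j)+\sum_{i=0}^3\bigl(\Phi(H_i)-\Phi(\tfrac34)\bigr)
 \le7\varepsilon^2+\sum_{i=0}^3\Pi(y_i).
\]
This contradicts Proposition~\ref{prop:second}(c).
\end{proof}

\section{Comparison for exponents below two}\label{sec:small}

For $\tau\ge1/4$ we compare both cells with a ball. For smaller $\tau$
we show that the gain in the second moment exceeds the possible loss
in the region $|z|^2\le9/8$.

\begin{proposition}\label{prop:small}
For $1\le p<2$ one has $\Delta\int_V|z|^p\,dz>0$.
\end{proposition}

\begin{proof}
Let $\alpha=p/2$, so that
$\Delta\int_V|z|^p=\alpha\int_0^\infty s^{\alpha-1}\Omega(s)\,ds$.

\emph{Case 1. $\tau\ge1/4$.}
Let $B^*$ be the centered ball of volume $4$. The function
$A(s)=|V\setminus B_s|-|B^*\setminus B_s|$ is nonnegative and vanishes
for $s\ge\sigma/2$, and $\Omega=\Delta A$. For BCC it also vanishes for
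$s\le3/4$, and
\[
 24\int_0^\infty A=A_0:=57-57.6\,(3/\pi)^{2/3}\in(0,1.144).
\]
Hence
$24\int s^{\alpha-1}\Omega\ge(\sigma/2)^{\alpha-1}(A_0+G)-(3/4)^{\alpha-1}A_0$,
and it suffices to show that $1+G/1.144>\sqrt{2\sigma/3}$. The right
side is at most $1.472+0.227(\sigma-3.25)$. The concave bound in
Proposition~\ref{prop:second}(a) gives the resulting inequality at
$\sigma=3.25$ and $\sigma=3.75$, and so between them. The linear bound
gives it for $\sigma\ge3.75$.

\emph{Case 2. $\tau\le1/4$.}
Put $\omega(s)=(4s/5)^{\alpha-1}-1$ and
$\psi=\int_{0.95}^\infty\omega(s)\psi_s\,ds$. By~\eqref{eq:rays}, the
moment difference is a positive multiple of
\begin{equation}\label{eq:split}
 G+24\int_0^{0.95}\omega\,\Omega+8\,\Delta I(\psi).
\end{equation}
For $s\le0.95$, Lemma~\ref{lem:caps} and the convexity of $c_1$ give
$\Omega(s)\ge2c_1'(\frac34)\tau=-\frac{2\pi}{\sqrt3}(s-\frac34)_+\tau$.
By Numerical Lemma~\ref{num:weights}, the middle term
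of~\eqref{eq:split} is at least $-0.34\tau$. Next,
\[
 \psi(q)=\psi(\tfrac98)-\int_{0.95}^{9/8}\psi'(s)\one_{\{q<s\}}\,ds
 +\bigl(\psi(q)-\psi(\tfrac98)\bigr)\one_{\{q>9/8\}} .
\]
The last term is admissible by the same lemma. By
Proposition~\ref{prop:outer} and~\eqref{eq:disc}, the
expression~\eqref{eq:split} is at least
\begin{equation}\label{eq:last}
 G-0.34\tau-16\pi\int_{0.95}^{9/8}\psi'(s)\bigl(Z_6(s)+Z_4(s)\bigr)\,ds,
\end{equation}
where
\[
 Z_6=\sum\sqrt{H_i}(s-H_i)_+-2\sqrt3\,(s-\tfrac34),\qquad
 Z_4=\sum\sqrt{a_j}(s-a_j)_+-3(s-1)_+ .
\]
The function $\sqrt H(s-H)$ is concave, with maximum below
$0.385s^{3/2}$ at $H=s/3$. We apply Jensen's inequality to the levels
below $s$.

If all four $H_i$ are at most $s$, then $Z_6\le0$. By
Lemma~\ref{lem:levels}(d) this is so when $\tau\le0.043$. If three of
them are, Lemma~\ref{lem:levels}(c) gives $Z_6\le0.07$. If at most two
are, the bound on the maximum gives the same.

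If all $a_j$ are below $s$, then $s>1$ and $Z_4\le0$. Otherwise
$Z_4\le0.385$, by $\bar a\ge2^{-1/3}$ when two levels are below $s$,
and by the bound on the maximum when at most one is. For small $\tau$
we need more. Lemma~\ref{lem:levels}(b) gives $\tau\ge3(1-\bar a)_+^2$
and $\tau\ge\frac34(1-a_1)_+^2$, so that
$\sum(1-a_j)_+\le N:=2\sqrt{\tau/3}$. Each nonzero term
$\sqrt{a_j}(s-a_j)_+$ is at most $s-1+(1-a_j)_+$. With at most two such
terms this gives $Z_4\le(N-|s-1|)_+$.

If $\tau\le0.043$, use $0\le\psi'\le0.02$. Then~\eqref{eq:last} is at
least $G-0.34\tau-0.32\pi N^2\ge G-1.69\tau$. If $\tau\ge0.043$, use
$\psi(9/8)\le0.00227$ and $Z_6+Z_4\le0.455$. Then~\eqref{eq:last} is at
least $G-0.34\tau-0.052$. Both bounds are positive by
Proposition~\ref{prop:second}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale $L$ to covolume $4$. Unless it is congruent to BCC, $\tau>0$ by
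Lemma~\ref{lem:levels}(a). Then $\Delta\int_V|z|^p>0$,
by~\eqref{eq:far} for $p=2$, by Proposition~\ref{prop:large} for $p>2$,
and by Proposition~\ref{prop:small} for $1\le p<2$.
\end{proof}

\section{Appendix: Numerical estimates}\label{sec:numerics}

Each lemma uses the notation of the section in which it is applied.
The sign $\approx$ means an error of at most one unit in the last
printed digit of each number.

\subsection{The outer shell}

\begin{numlemma}[Edge constants]\label{num:edge}
The bounds~\eqref{eq:box} hold.
\end{numlemma}

\begin{proof}
The numbers $\beta_4$, $\Psi(5/4)$ and $\gamma_4$ are the means of
\[
 \frac8{1+v^2},\qquad\frac v4,\qquad k(v)=2v\Bigl(\frac\pi4-\arctan v\Bigr)
\]
for the probability density $\psi(q_v)$ on $[0,1]$. In particular
$\beta_4\ge4$ and $q_*\ge1$. Let $\psi^0=\psi_{9/8}/\lambda_0$, where
$\lambda_0=1-3/\sqrt{10}$, and put
$\theta=\frac3{\sqrt8}\arctan\frac2{\sqrt5}$. For $\psi^0$ the three
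means are
\[
 \frac{2\pi-9\theta+1-\lambda_0}{\lambda_0}\approx5.1822,\quad
 \frac1{8\lambda_0}-\frac94\approx0.18585,\quad
 \frac{1-19\pi/4+18\theta}{\lambda_0}\approx0.1814 .
\]
In general $\psi/\psi^0$ is nondecreasing, so $\psi-\psi^0$ changes sign
at most once, from negative to positive. The first two kernels are
monotone, so $\beta_4\le5.183$ and $q_*\le1.0642$.

The function $k-0.182$ is concave, is negative at $0$ and $1$, and has
positive integral $0.818-\pi/4$. Let $C_1\psi^0-C_2$ agree with $\psi$
at its two zeros. Since $\psi$ is a convex nondecreasing function of
$\psi^0$ vanishing at $0$, we have $C_1,C_2\ge0$ and
\[
 \int_0^1\psi\,(k-0.182)\le\int_0^1(C_1\psi^0-C_2)(k-0.182)\le0 .
\]

Finally, $8/(3+v^2)=4w/(w+4)$ is a concave function of
$w=8/(1+v^2)\in[4,8]$, and it lies between $w/3$ and $w/2$. Its chord
and Jensen's inequality give the bounds for $\beta_6$, and
$\gamma_4/3\le\gamma_6\le\gamma_4/2$.
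\end{proof}

\begin{numlemma}[The function $f$]\label{num:f}
\leavevmode
\begin{enumerate}
\item[(a)] $2f(a^{-1/2})+f(a)-3f(1)<K(a+2a^{-1/2}-3)<0.05$ for
$9/8\le a\le5/4$.
\item[(b)] $2f(a)-3f(1)\le\min\{K(2a+a^{-2}-3)+0.11,\ 0.31\}$ for
$2^{-1/3}\le a\le9/8$.
\item[(c)] $f(0.64)+2f(9/8)-3f(1)<0.02$ and $f'(0.64)>-0.83$.
\end{enumerate}
\end{numlemma}

\begin{proof}
All the quantities are affine in $\beta=\beta_4-4\in[0,1.183]$ and
$\gamma=\gamma_4\in[0,0.182]$.

(a) The left member minus the middle one is concave in $a$. Its
tangent line at $5/4$ is negative at $5/4$ and at $9/8$, where its
values are
\[
 \approx-0.1421+0.0617\beta+0.3630\gamma,\qquad
 \approx-0.0106-0.0070\beta-0.0195\gamma .
\]
The middle member is at most $1.18\cdot0.039$.

(b) The function $2f(a)-3f(1)-K(2a+a^{-2}-3)$ has second derivative
below $-3.7$. At $a=0.8$ its value and its derivative are
\[
 \approx-0.0892+0.0989\beta+0.3766\gamma<0.1,\qquad
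 \approx0.192-0.283\beta-0.055\gamma\in(-0.2,0.2).
\]
So it stays below $0.1+0.04/7.4<0.11$. Also
$2f(2^{-1/3})-3f(1)\approx0.0840+0.1225\beta+0.4061\gamma<0.31$.

(c) The two quantities are $\approx0.0042+0.0076\beta+0.0262\gamma$ and
$-(1.675+0.575\beta+0.625\gamma)/3$.
\end{proof}

\subsection{Exponents at least two}

\begin{numlemma}[The chord function]\label{num:chord}
For $0.95\le s<9/8$,
\begin{gather*}
 \Theta(0)\le0.0015,\qquad 3\Theta(1)\ge2.36\,\Theta(0),\qquad
 \lambda(\chi)\ge0.0035+\vartheta(1),\\
 \Theta(1+y)\le\Theta(1)-\vartheta(1)y+1.1\,\vartheta(1)y_+^2
 \qquad(-1<y\le1/8).
\end{gather*}
\end{numlemma}

\begin{proof}
For $s=0.95$ one finds $\Theta(0)\approx0.001489$,
$\Theta(1)\approx0.001175$ and $\vartheta(1)\approx0.010856$. Call this
function $\vartheta^0$. For larger $s$ we have
$\vartheta=(\vartheta^0-C(\frac98-q))_+$ on $q\le9/8$, with $C\ge0$.
As $\vartheta^0$ is concave on its support, $\vartheta/\vartheta^0$ is
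nondecreasing there and at most one. This gives the first two bounds,
and $\vartheta(1)<0.0109$.

Direct integration gives
$\lambda(\chi)=|l'|/24-(8/9)^{3/2}+16/(9\sqrt5)$. This exceeds $0.0035$
because $|l'|\ge\frac32(8/9)^{5/2}$. For $s\ge1$ we have
$\vartheta(1)=0$ and $\Theta\le\Theta(1)$, and the proof is complete.

Let $s<1$. Then $|l'|=8(1+\vartheta(1)-(8/9)^{3/2})$, so
$\lambda(\chi)\ge0.0109+\vartheta(1)/3$, which is enough. Since
$|l'|<3/2$, the function $\vartheta$ is nondecreasing on $(0,1]$. This
gives the last bound for $y\le0$. For $y>0$, concavity of $\vartheta$
shows that $(\Theta(1+y)-\Theta(1)+\vartheta(1)y)/y^2$ increases with
$y$. Its value at $y=1/8$ is
$8\vartheta(1)-64\Theta(1)\le4\vartheta(1)-0.0317\le1.1\,\vartheta(1)$.
\end{proof}

\begin{numlemma}[Caps]\label{num:caps}
Let $s=\frac34+\delta$ with $0<\delta\le0.2$.
\begin{enumerate}
\item[(a)] If $\sum_Hc_1(H)=4c_1(\frac34)$, then every level is at least
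$0.55$, and $48\bigl(\sum_Hc_2(H)-4c_2(\frac34)\bigr)<0.425$.
\item[(b)] $\Phi(a)\le7(\frac34-a)_+^2$ for $a\ge9/16$.
\item[(c)] $\Phi(\frac34+y)-\Phi(\frac34)\le\Pi(y)$ if $\tau\le0.225$ and
$-0.2\le y\le\frac32\tau+0.18$.
\end{enumerate}
\end{numlemma}

\begin{proof}
(a) The ratio $c_1(H)/(s-H)^2$ decreases with $H<s$, so every level
satisfies $s-H\le2\delta$. Since $dc_2/dc_1=(s-H)/2$, we can write
$c_2=s^{5/2}C(s^{-3/2}c_1)$ with a fixed convex function $C$, $C(0)=0$.
So the quantity to be bounded is at most $48s^{5/2}(C(4w)-4C(w))$,
where $w=s^{-3/2}c_1(\frac34)$. This increases with $s$, and we may
take $s=0.95$.

A cap of height $d$ has $c_1=\frac\pi3d^2(3\sqrt s-d)$ and
$c_2=\frac\pi{30}d^3(20s-15\sqrt s\,d+3d^2)$. The BCC cap has
$d\approx0.108654$. A cap of height $0.222$ has more than four times
its volume. The quantity is therefore at most
$\frac{8\pi}5(0.17399-0.08951)<0.425$.

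(b) For $a\ge3/4$ the integrand in~\eqref{eq:Phi} is nonpositive. For
$a=\frac34-\varepsilon$ with $0<\varepsilon\le3/16$, use
$1\le u^{-1/2}\le4/3$ and maximize over $\delta$:
\[
 \Phi(a)\le12\pi\bigl(\tfrac23\delta\varepsilon^2+\tfrac49\varepsilon^3
 -\tfrac16\delta^3\bigr)\le36.2\,\varepsilon^3\le7\varepsilon^2 .
\]

(c) The left side is $12\pi\int_0^yu(\delta-u)_+(\frac34+u)^{-1/2}du$.
It increases with $\delta$, so let $\delta=0.2$. On $[-0.2,0]$ its
quotient by $y^2$ is convex, with end values $\approx8.06$ and
$\approx4.35$. So it is at most $y^2(5-16y)\le\Pi(y)$. On $[0,0.2]$ it
is at most $y^2(4.36-14.5y)\le y^2(5-17.2y)\le\Pi(y)$.

For $y\ge0.2$ it is a constant below $0.059$. As $\Pi$ first increases
and then decreases on $y\ge0$, it remains to check the right endpoint,
for $1/75\le\tau\le0.225$. There
$\Pi=(\frac32\tau+0.18)^2(2.12-6.96\tau-4\tau^2)$. This is log-concave
in $\tau$ and exceeds $0.08$ at both ends of the range.
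\end{proof}

\subsection{Exponents below two}

\begin{numlemma}[The weights]\label{num:weights}
For $1/2\le\alpha<1$,
\[
 \frac{48\pi}{\sqrt3}\int_{3/4}^{0.95}\omega(s)(s-\tfrac34)\,ds\le0.34,\qquad
 \psi(\tfrac98)\le0.00227,\qquad
 0\le\psi'\le0.02\ \text{ on }[0.95,\tfrac98].
\]
Moreover $q^{5/2}\psi'$ is positive and increasing on $[9/8,5/4]$, and
$\psi\ge\psi(5/4)$ on $[5/4,13/8]$.
\end{numlemma}

\begin{proof}
We have $q^{5/2}\psi'(q)=\frac32\int_{0.95}^q\omega(s)s^{3/2}ds$. On
$(0,5/4)$ the weight $\omega$ is positive, and it is largest for
$\alpha=1/2$. This gives the signs and the monotonicity, and reduces
the upper bounds to $\alpha=1/2$. The first of them follows on
replacing the convex function $\omega$ by its chord, with
$\omega(3/4)<0.291$ and $\omega(0.95)<0.1471$. For the other two,
\[
 \psi'(q)=\tfrac32\bigl(\tfrac{\sqrt5}4q^{-1/2}-\tfrac25-Cq^{-5/2}\bigr),
 \qquad C\approx0.152654 .
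\]
This increases on $[0.95,9/8]$, with $\psi'(9/8)\approx0.019994$ and
$\psi(9/8)\approx0.002263$.

For any $\alpha$, convexity gives $\omega(s)\ge|\omega'(\frac54)|(\frac54-s)$.
So $\psi'(q)$ is at least a positive constant times
\[
 \tfrac12-\tfrac27q-C'q^{-5/2},\qquad C'\approx0.20106 .
\]
This function is concave. It exceeds $0.027$ at $5/4$ and $-0.025$ at
$13/8$. Its integral over $[5/4,q]$ is therefore nonnegative for all
$q\in[5/4,13/8]$.
\end{proof}

\end{document}
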